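\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Steiner's quintuples and locally perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1853 Steiner asked for which $n$ one can arrange $n$ points in triples, quadruples, quintuples and so on, no block containing another, in such a way that every $j$-set containing no block lies in exactly one block of size $j+1$. Triples were settled by Kirkman and quadruples by Hanani. We settle quintuples for all large $n$: they exist if and only if $n\equiv1$ or $3\pmod 6$ and $n\not\equiv4\pmod5$. We also show that the sextuples can be as many as Steiner asserted only when $n+1$ is a power of $2$.

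The first result is a special case of an existence theorem for codes that are perfect up to a given weight $k$. For every alphabet size, every number of errors and every $k$, such a code of large length exists if and only if the classical recurrence for the distance distributions of a perfect code gives integers in the appropriate range.
\end{abstract}

\small\noindent{\bf Keywords:} Steiner system; perfect code; weight distribution; hypergraph decomposition.

\medskip\noindent{\bf Mathematics Subject Classification (2020):} 05B05, 05B07, 05B40, 94B25.
\normalsize

\section{Introduction}

The problem proposed by Steiner in \cite{St} is not quite the existence problem for the systems $S(t,k,n)$ which now bear his name. He starts from a triple system. He then asks for quadruples covering exactly once the $3$-sets which are not triples, then for quintuples covering exactly once the $4$-sets which contain no triple or quadruple, and so on. At each stage he asks which numbers $n$ of points are possible, and he states that the number of blocks of size $j$ is
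\begin{equation}\label{numbers}
\sigma_j(n)=\frac{n(n-1)(n-3)(n-7)\cdots(n-2^{j-2}+1)}{j!}.
\end{equation}

The first stage had already been solved by Kirkman \cite{Ki}. The second is equivalent to the existence of an $S(3,4,n+1)$ and was solved by Hanani \cite{H60}. For $n=2^m-1$ all stages can be carried out, see Bussey \cite{Bu} and Hanani and Sch\"onheim \cite{HS}; the problem is also the subject of \cite{H84}. As far as we know, these have remained the only infinite family of orders for which the quintuples are known to exist. The existence of the systems $S(t,k,n)$, proved by Keevash \cite{K1} and again by Glock, K\"uhn, Lo and Osthus \cite{GKLO}, does not answer this question by itself. The $4$-sets to be covered depend on the earlier stages, and some $3$-sets lie in none of them.

The first three stages describe exactly what the words of weight at most $5$ of a binary perfect single-error-correcting code must do. It is therefore natural to ask, for any alphabet, any number $e$ of errors and any $k$, when a code can be perfect up to weight $k$. For binary codes the first step, $k=2e+1$, is a Steiner system \cite{AM}. For larger alphabets it is a generalized Steiner system in the sense of Etzion \cite{Et}; approximate systems of this kind were constructed in \cite{LS}. We answer the question for all $k$ and all large lengths. The proof rests on a decomposition theorem of Keevash \cite{K2}. Our contribution is to show that its divisibility hypotheses hold at every stage, whatever choices were made before, and that the minimum distance can be maintained.

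Section 2 fixes the notation and recalls Keevash's theorem. In Section 3 we define locally perfect codes and give necessary conditions for their existence. In Section 4 we prove that these conditions suffice for large lengths, and in Section 5 we make them explicit for $e=1$. Section 6 is devoted to Steiner's problem.

\section{Notation and terminology}

Let $Q=\{0,1,\dots,q-1\}$, where $q\geq2$ is any integer, and let $d$ be the Hamming distance on $Q^n$. We identify a word $x\in Q^n$ with the subset $\{(i,x_i) \mid x_i\neq0\}$ of the set of {\it points}
$$V=\{1,\dots,n\}\times(Q\setminus\{0\}).$$
Thus $|x|$ is the weight of $x$, the zero word is the empty set, and every subset of a word is a word. We denote by $\supp x$ the set of coordinates where $x$ is non-zero, and we put
$$\langle x,y\rangle=|\supp x\cap\supp y|+|x\cap y|.$$
This number does not increase when $x$ is replaced by a subset, and
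\begin{equation}\label{dist}
d(x,y)=|x|+|y|-\langle x,y\rangle.
\end{equation}

An {\it $r$-graph} is a family of $r$-sets, called {\it edges}, and $K_k^r$ is the complete $r$-graph on $k$ vertices. The {\it degree} of a set is the number of edges containing it. Given two $r$-graphs $G$ and $H$, we say that $G$ is {\it $H$-divisible} if, for $0\leq i<r$, the degree of every $i$-set in $G$ is a multiple of the greatest common divisor of the degrees of the $i$-sets in $H$. For $H=K_k^r$ this divisor is $\binom{k-i}{r-i}$.

A {\it complex} on a finite set is a family $\Delta$ of subsets, called {\it faces}, which contains all singletons and is closed under taking subsets. Its faces of size $r$ form an $r$-graph $\Delta_r$. We say that $\Delta$ is {\it $(M,b)$-full} if, for every face $x$ with $|x|<M$, there are at most $b$ vertices $v$ for which $x\cup\{v\}$ fails to be a face of size $|x|+1$.

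\begin{thm}[Keevash \cite{K2}]\label{keevash}
Let $H$ be a non-empty $r$-graph on $M>r$ vertices and let $b$ be a positive integer. There is an integer $N_0(H,b)$ with the following property. If $\Delta$ is an $(M,b)$-full complex on $N\geq N_0(H,b)$ vertices and $\Delta_r$ is $H$-divisible, then $\Delta_r$ can be partitioned into copies of $H$ whose vertex sets are faces of $\Delta$.
\end{thm}

This is a special case of \cite[Theorem 7.4]{K2}, and we indicate how it is obtained. Let $\Phi$ be the family of all injections from subsets of $\{1,\dots,M\}$ whose image is a face. It is closed under restriction and relabelling, so it is an $S_M$-adapted labelled complex in the language of \cite{K2}. That theorem gives the required partition of an $H$-divisible $G=\Delta_r$, for large $N$, under two hypotheses. In them $h$ depends only on $M$, the constant $\omega>0$ is sufficiently small, and $c>0$ depends only on $M$ and $\omega$.
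\begin{itemize}
\item {\it Extendability of $\Phi$ and of $(\Phi,G)$.} Here the two conditions coincide, since $G$ consists of all faces of size $r$. It suffices that, for every complex on at most $Mh$ vertices, each embedding in $\Delta$ of an induced subcomplex extends to the remaining $w$ vertices in at least $\omega N^w$ ways. This holds because, adding the vertices one at a time, we always have at least $N-2^{Mh}b-Mh$ choices.
\item {\it Regularity.} The embeddings of $H$ belonging to $\Phi$ must have weights between $\omega N^{r-M}$ and $\omega^{-1}N^{r-M}$ giving each edge of $G$ a total weight between $1-c$ and $1+c$. By the same count, each edge of $G$ is covered by $(1-o(1))\,r!\,|H|\,N^{M-r}$ of these embeddings, so constant weights will do.
\end{itemize}

\section{Locally perfect codes}

Fix $e\geq1$. A word is {\it covered} by a code $C\subseteq Q^n$ if it is at distance at most $e$ from a codeword.

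\begin{defn}
Let $k\geq2e$. An $(n,q,e,k)$ {\it locally perfect code} is a set $C\subseteq Q^n$ of words of weight at most $k$, containing the zero word, such that distinct codewords are at distance at least $2e+1$ and every word of weight at most $k-e$ is covered.
\end{defn}

For instance, if a perfect $e$-error-correcting code contains the zero word, then its words of weight at most $k$ form such a code.

We need the recurrence for the distance distribution of a perfect code, which goes back to Lloyd \cite{Ll} and to Shapiro and Slotnick \cite{SS}. Given words $x,y$ at distance $j$, let $p(s,j)$ be the number of words at distance $s$ from $x$ and at most $e$ from $y$. This number does not depend on the choice of $x,y$. It is zero for $j>s+e$, and $p(s,s+e)=\binom{s+e}{e}$. For $n\geq j$ it is a linear combination of the numbers $\binom{n-j}{l}$, $0\leq l\leq e$, with coefficients independent of $n$. We regard it as a polynomial in $n$.

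For $0\leq\delta\leq e$ define rational numbers $A^\delta_0,A^\delta_1,\dots$ as follows. For $j\leq e$ let $A_j^\delta$ be $1$ if $j=\delta$ and $0$ otherwise. The remaining ones are determined by
\begin{equation}\label{rec}
\sum_{j=0}^{s+e}p(s,j)A_j^\delta=\binom ns(q-1)^s\qquad(s\geq0),
\end{equation}
where the equation with $s=0$ holds automatically.

\begin{defn}
The quadruple $(n,q,e,k)$ is {\it admissible} if $A_j^\delta$ is an integer whenever $0\leq\delta\leq e$ and $j+\delta\leq k$.
\end{defn}

The following count will serve for both necessity and sufficiency.

\begin{prop}\label{count}
Let $C$ be a code whose distinct words are at distance at least $2e+1$. Let $s\geq1$ and let $x$ be a word such that all words at distance less than $s$ from $x$ are covered. Put $\delta=d(x,C)$, and let $a_j$ be the number of codewords at distance $j$ from $x$. Then the number of uncovered words at distance $s$ from $x$ is
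$$\binom{s+e}{e}\bigl(A^\delta_{s+e}-a_{s+e}\bigr).$$
\end{prop}
\begin{proof}
The balls of radius $e$ around the codewords are disjoint and one of them contains $x$. Hence $\delta\leq e$ and $a_j=A_j^\delta$ for $j\leq e$. Moreover, the number of covered words at distance $t$ from $x$ is $\sum_{j\leq t+e}p(t,j)a_j$. For $t<s$ this equals $\binom nt(q-1)^t$, so comparison with (\ref{rec}) gives $a_j=A_j^\delta$ for all $j<s+e$. Subtracting the count for $t=s$ from (\ref{rec}) leaves only the term $j=s+e$.
\end{proof}

\begin{prop}\label{necessary}
If an $(n,q,e,k)$ locally perfect code exists, then $(n,q,e,k)$ is admissible.
\end{prop}
\begin{proof}
Let $0\leq\delta\leq e$ and $e<j\leq k-\delta$, and take a word $x$ of weight $\delta$ (we always assume $n\geq e$). Its nearest codeword is zero. All words within distance $j-e$ of $x$ have weight at most $k-e$, so they are covered. Proposition \ref{count} with $s=j-e$ gives $A^\delta_j=a_j\in\Z$.
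\end{proof}

\begin{prop}\label{classes}
For fixed $q,e,k$ the admissible lengths form a union of residue classes modulo some integer $D$, and one of them is the class of $e$.
\end{prop}
\begin{proof}
By (\ref{rec}) each $A_j^\delta$ is a polynomial in $n$ with rational coefficients. Let $D$ be a common denominator of the coefficients for $j\leq k$. For $n=e$ a single ball of radius $e$ is the whole space, so $p(s,\delta)=\binom ns(q-1)^s$ for all $s$. Hence in this case $A_j^\delta=0$ for all $j>e$.
\end{proof}

\section{Locally perfect codes by hypergraph decompositions}

\begin{thm}\label{main}
For all $q\geq2$, $e\geq1$ and $k\geq2e$ there is an integer $n_0$ such that, for $n\geq n_0$, an $(n,q,e,k)$ locally perfect code exists if and only if $(n,q,e,k)$ is admissible.
\end{thm}

For $k=2e$ the zero word alone is a locally perfect code. Also, admissibility for $k$ implies admissibility for $k-1$. So, in view of Proposition \ref{necessary}, the theorem follows by induction from the next statement.

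\begin{thm}\label{extension}
Let $k\geq2e+1$ and let $(n,q,e,k)$ be admissible, with $n$ sufficiently large in terms of $q,e,k$. Then every $(n,q,e,k-1)$ locally perfect code can be extended, by adding words of weight $k$, to an $(n,q,e,k)$ locally perfect code.
\end{thm}

The proof takes the rest of this section. Let $C$ be the given code and put $r=k-e$, so that $2\leq r<k$. All words of weight less than $r$ are covered by $C$. Let $G$ be the $r$-graph on $V$ whose edges are the uncovered words of weight $r$.

\subsection{Divisibility}

\begin{prop}\label{divisible}
The $r$-graph $G$ is $K_k^r$-divisible.
\end{prop}
\begin{proof}
Let $x\subseteq V$ have size $i<r$. If $x$ is not a word, its degree is zero. Otherwise put $s=r-i$. The words at distance less than $s$ from $x$ have weight less than $r$, so they are covered. A word at distance $s$ from $x$ has weight at most $r$, and those of weight $r$ are precisely the words of weight $r$ containing $x$. Thus the degree of $x$ is the number of uncovered words at distance $s$ from $x$. By Proposition \ref{count} it equals
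$$\binom{k-i}{e}\bigl(A^\delta_{k-i}-a_{k-i}\bigr),\qquad \delta=d(x,C).$$
Since zero is a codeword we have $\delta\leq i$, so $A^\delta_{k-i}$ is an integer by admissibility. Finally, $\binom{k-i}{e}=\binom{k-i}{r-i}$.
\end{proof}

\subsection{Distances from the old codewords}

Call a word $x$ {\it good} if
$$\langle x,c\rangle<k+|c|-2e\qquad\mbox{for every }c\in C.$$
Subsets of good words are good. Words of weight at most one are good, because $k>2e$ and non-zero codewords have weight at least $2e+1$. By (\ref{dist}) we have:
\begin{itemize}
\item[(i)] the good words of weight $r$ are the edges of $G$;
\item[(ii)] a good word of weight $k$ is at distance at least $2e+1$ from every word of $C$.
\end{itemize}

\begin{prop}\label{good}
Let $x$ be a good word with $|x|<k$. There are at most $b_0=k(q-1)(q^k+1)$ points $v$ for which $x\cup\{v\}$ is not a good word of weight $|x|+1$.
\end{prop}
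\begin{proof}
At most $k(q-1)$ points have their coordinate in $\supp x$. Let $v$ be any other point, and suppose that $\langle x\cup\{v\},c\rangle\geq k+|c|-2e$ for some $c\in C$. Since $x$ is good, the coordinate of $v$ lies in $\supp c$. Using $|c|\leq k-1$ we get
$$2\,|\supp x\cap\supp c|\geq\langle x,c\rangle\geq k+|c|-2e-2\geq2(|c|-e)-1.$$
Hence $c$ has at most $e$ non-zero entries outside $\supp x$. Two codewords with this property which agree on $\supp x$ are at distance at most $2e$, so they coincide. Thus there are at most $q^k$ possibilities for $c$, and each accounts for at most $k(q-1)$ points $v$.
\end{proof}

\subsection{Distances between the new codewords}

By (i), (ii) and (\ref{dist}), it is enough to find a family $\B$ of good words of weight $k$ such that every edge of $G$ is contained in a member of $\B$ and
\begin{equation}\label{far}
\langle B,B'\rangle<2r\qquad\mbox{for all distinct }B,B'\in\B.
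\end{equation}
For $q=2$, condition (\ref{far}) only says that two members share fewer than $r$ points, and Theorem \ref{keevash} with $H=K_k^r$ finishes the proof. For $q>2$ the condition is stronger. We therefore decompose $G$ into large pieces first, and then decompose the pieces one after the other. Passing through a large auxiliary $r$-graph is a form of the classical device of breaking up blocks, which is also used in \cite{GKLO}.

\begin{proof}[Proof of Theorem \ref{extension}]
Put $b_1=2k+kq^k$ and fix an integer $M>k$ with
$$M\geq N_0(K_k^r,b_1),\qquad M\equiv k\pmod{(k!)^2}.$$
For $0\leq i<r$ the congruence gives $\binom{M-i}{r-i}\equiv\binom{k-i}{r-i}\pmod{k!}$, so that $\binom{k-i}{r-i}$ divides $\binom{M-i}{r-i}$.

Let $H$ be obtained from $K_M^r$ by deleting all edges inside one $k$-set, which we call the {\it hole}. Then $H$ is $K_k^r$-divisible. For $1\leq i<r$ the degrees of the $i$-sets in $H$ take the two values
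$$\binom{M-i}{r-i}\qquad\mbox{and}\qquad\binom{M-i}{r-i}-\binom{k-i}{r-i},$$
whose greatest common divisor is $\binom{k-i}{r-i}$. Hence a $K_k^r$-divisible $r$-graph is $H$-divisible as soon as its number of edges is a multiple of $|H|$.

\medskip\noindent{\it Step 1: the number of edges.}
Both $|G|$ and $|H|$ are multiples of $\binom kr$, so there is an integer $t$ with $0\leq t<|H|$ such that $|H|$ divides $|G|-t\binom kr$. As $n$ is large, Proposition \ref{good} allows us to choose greedily good words $B_1,\dots,B_t$ of weight $k$ with disjoint supports. Delete their $r$-subsets from $G$. By Proposition \ref{divisible}, the remaining $r$-graph $G'$ is $H$-divisible.

\medskip\noindent{\it Step 2: the large pieces.}
Let $\Delta$ consist of the words $x$ such that every subset of $x$ of size at most $k$ is good and $|x\cap B_i|<r$ for all $i$. This is a complex on $V$ with $\Delta_r=G'$. Applying Proposition \ref{good} to the subsets of a face, we see that $\Delta$ is $(M,b)$-full with $b=2^Mb_0+k|H|$. Neither $H$ nor $b$ depends on $n$ or on $C$. So, for large $n$, Theorem \ref{keevash} partitions $G'$ into copies $H_1,\dots,H_l$ of $H$ whose vertex sets are faces of $\Delta$.

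\medskip\noindent{\it Step 3: the blocks.}
Start with $\B=\{B_1,\dots,B_t\}$. Assume inductively that $\B$ is a family of good words of weight $k$ satisfying (\ref{far}), whose $r$-subsets are exactly the edges of $(G\setminus G')\cup H_1\cup\dots\cup H_{j-1}$. Let $U$ be the vertex set of $H_j$, which is a word of weight $M$, and let $W$ be its hole. Put
$$\Gamma=\{x\subseteq U \ \mid\ |x\cap W|<r \mbox{ and }\langle x,B\rangle<2r\mbox{ for all }B\in\B\}.$$
This is a complex on $U$, since $r\geq2$. An $r$-set $x\subseteq U$ has $\langle x,B\rangle\geq2r$ only if $x\subseteq B$, and no edge of $H_j$ lies in a member of $\B$. Hence $\Gamma_r=H_j$.

We claim that $\Gamma$ is $(k,b_1)$-full. Let $x$ be a face with $|x|<k$, let $v\in U\setminus(x\cup W)$, and suppose that $y=x\cup\{v\}$ is not a face. Then $|y\cap W|<r$, so $\langle y,B\rangle\geq2r$ for some $B\in\B$. As $x$ is a face, the coordinate of $v$ lies in $\supp B$. Every $r$-subset of $y$ is an edge of $H_j$, hence $|y\cap B|\leq r-1$. It follows that $|\supp y\cap\supp B|\geq r+1$, and therefore
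$$|\supp x\cap\supp B|\geq r.$$
By (\ref{far}), distinct members of $\B$ share fewer than $r$ points, so $B$ is determined by its entries on $\supp x$. Thus there are at most $q^k$ possibilities for $B$, and each accounts for at most $k$ points of $U$. Since $|x\cup W|\leq2k$, the claim follows.

By the choice of $M$, Theorem \ref{keevash} partitions $H_j$ into copies of $K_k^r$ whose vertex sets are faces of $\Gamma$. Add these $k$-sets to $\B$. They are good because $U$ is a face of $\Delta$. Condition (\ref{far}) holds between a new member and an old one by the definition of $\Gamma$. Two new members $B,B'$ are subsets of the same word $U$, so $\langle B,B'\rangle=2|B\cap B'|<2r$. This completes the inductive step, and after $l$ steps $\B$ is as required.
\end{proof}

Together with Proposition \ref{classes}, this gives the following.

\begin{cor}\label{always}
For all $q\geq2$, $e\geq1$ and $k\geq2e$, an $(n,q,e,k)$ locally perfect code exists for all large $n$ in some arithmetic progression.
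\end{cor}

By contrast, if $e\geq2$ and $q$ is a prime power, there is no perfect $e$-error-correcting code of large length \cite{Ti}.

\section{Locally perfect codes correcting one error}

In this section $e=1$, and $S=1+n(q-1)$ is the size of a ball.

\begin{prop}\label{one}
Let $k\geq2$. The quadruple $(n,q,1,k)$ is admissible if and only if the following conditions hold:
\begin{itemize}
\item[(a)] every prime $p<k$ divides either both or neither of $q$ and $S$;
\item[(b)] if $k$ is a prime, then $k$ divides $(S-1)\prod_{i=1}^{k-1}(S-iq)$.
\end{itemize}
\end{prop}
\begin{proof}
We have $p(s,s-1)=(n-s+1)(q-1)$, $p(s,s)=1+s(q-2)$ and $p(s,s+1)=s+1$, the other values being zero. Put $A(z)=\sum_jA_j^\delta z^j$ and $y=1+(q-1)z$. Then (\ref{rec}) reads
$$(1-z)\,y\,A'(z)+\bigl(1+n(q-1)z\bigr)A(z)=y^n.$$
Write $A(z)=y^nF(u)$ with $u=z/y$ and $F(u)=\sum_jF_ju^j$. The coefficients of $A$ and of $F$ are related by a unitriangular integer matrix, so they are integers up to a given degree simultaneously. The equation becomes
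$$(1-qu)F'(u)+SF(u)=1.$$
Hence $F_1=1-SF_0$, and $(j+1)F_{j+1}=-(S-jq)F_j$ for $j\geq1$. Here $F_0=1$ if $\delta=0$ and $F_0=0$ if $\delta=1$. So for $j\geq1$ we have
$$F_j=(-1)^{j-1}(1-SF_0)E_j,\qquad E_j=\frac1{j!}\prod_{i=1}^{j-1}(S-iq).$$
Thus admissibility means that $E_1,\dots,E_{k-1}$ and $(S-1)E_k$ are integers.

Let $p$ be a prime. If $p$ divides both $q$ and $S$, then $p^{j-1}$ divides the product in $E_j$, while $p^j$ does not divide $j!$. If $p$ divides neither, then $E_j=S^{-1}q^j\binom{S/q}{j}$ with $S/q$ a $p$-adic integer. In both cases every $E_j$ is a $p$-adic integer. If $p$ divides exactly one of $q$ and $S$, then it divides no factor of the product in $E_p$, so $E_p$ is not an integer.

It follows that $E_1,\dots,E_{k-1}$ are integers if and only if (a) holds. In that case the denominator of $E_k$ is $1$, unless $k$ is a prime, when it divides $k$. This gives (b).
\end{proof}

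Let $q=2$ and let $k$ be an odd prime. The product in (b) is divisible by $k$ exactly when $S$ is not. So we can state the following.

\begin{cor}\label{binary}
Let $k\geq3$. If an $(n,2,1,k)$ locally perfect code exists, then $n+1$ is even and has no odd prime divisor $p\leq k$. For $n$ sufficiently large the converse holds.
\end{cor}

The table shows the first cases, for $q=2$ and for the smallest alphabet whose size is not a prime power.
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|l|}
\hline $q$ & $k$ & admissible lengths\\
\hline $2$ & $3,4$ & $n\equiv1,3\pmod 6$\\
\hline $2$ & $5,6$ & as above, and $n\not\equiv4\pmod5$\\
\hline $2$ & $7,8,9,10$ & as above, and $n\not\equiv6\pmod7$\\
\hline\hline $6$ & $4,5,6$ & $n\equiv1\pmod 6$\\
\hline $6$ & $7,8,9,10$ & as above, and $n\not\equiv4\pmod7$\\
\hline
\end{tabular}
\end{center}

If $S$ is a power of $q$, then $n$ is admissible for every $k$. Hence, for any alphabet, the words of weight at most a fixed $k$ give no obstruction to a perfect code of length $(q^m-1)/(q-1)$ once $m$ is large.

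\section{Steiner's problem}

\begin{defn}
Let $n,k\geq3$. A {\it Steiner arrangement} of order $n$ and height $k$ is a family of subsets ({\it blocks}) of an $n$-set, of sizes between $3$ and $k$, with the following properties. No block contains another. If $2\leq j<k$, then every $j$-set which is {\it free}, that is, contains no block, lies in exactly one block of size $j+1$.
\end{defn}

\subsection{Quintuples}

\begin{prop}\label{equivalent}
For $3\leq k\leq5$, the Steiner arrangements of order $n$ and height $k$ are exactly the sets of non-zero words of the $(n,2,1,k)$ locally perfect codes.
\end{prop}
\begin{proof}
Take an arrangement and add the empty set. Two blocks at distance $1$ or $2$ would either be nested, or have the same size $j+1$ and share a free $j$-set. Both are impossible, so the minimum distance is at least $3$. Let $x$ be a set of size less than $k$. If $|x|\leq1$, it is covered by the empty set. If $|x|\geq2$ and $x$ is free, it is covered by a block containing it. Otherwise $x$ contains a block, which covers it because $|x|\leq4$.

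Conversely, the non-zero words of the code have weights between $3$ and $5$, so two nested ones would be at distance at most $2$. A free set $x$ with $2\leq|x|<k$ is covered by exactly one codeword. This codeword is not a subset of $x$, hence it contains $x$ and has size $|x|+1$.
\end{proof}

Combining this with Corollary \ref{binary} we obtain the answer to Steiner's third question.

\begin{thm}\label{quintuples}
A Steiner arrangement of order $n$ and height $5$ can exist only if
$$n\equiv1,3,7,13,15,21,25\mbox{ or }27\pmod{30},$$
and it does exist for all sufficiently large such $n$.
\end{thm}

By Theorem \ref{extension} more is true. For these orders any triple system can be completed by quadruples, and any choice of the quadruples can be completed by quintuples.

\subsection{Sextuples}

From height $6$ on, arrangements and codes part company, since a $5$-set containing a triple is not free and yet is not covered by that triple. At the same stage Steiner's count (\ref{numbers}) becomes a real restriction. The argument is elementary and may have been noticed before.

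\begin{thm}\label{sextuples}
A Steiner arrangement of order $n$ and height $k$ has $\sigma_j(n)$ blocks of size $j$ for $3\leq j\leq\min\{k,5\}$. If $k\geq6$, it has at least $\sigma_6(n)$ blocks of size $6$, and equality forces $n+1$ to be a power of $2$.
\end{thm}
\begin{proof}
Let $f_j$ be the number of free $j$-sets. For $2\leq j<k$ there are $f_j/(j+1)$ blocks of size $j+1$. For a free set $A$ with $2\leq|A|<k$, let $A^*$ be the point completing $A$ to a block.

Let $X$ be a free $j$-set with $2\leq j<k$. The points $v\notin X$ for which $X\cup\{v\}$ is not free are the points $A^*$ with $A\subseteq X$ and $|A|\geq2$. There are $2^j-j-1$ such subsets, so
$$(j+1)f_{j+1}\geq(n-2^j+1)f_j.$$
Equality holds if and only if, for every $X$, these points $A^*$ are distinct. This is always so for $j\leq3$. Indeed two distinct such subsets $A,B$ are then nested or are intersecting pairs, and $A^*=B^*$ would give two nested blocks or two triples through one pair. Starting from $f_2=\binom n2$ we obtain the stated values and the inequality.

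Suppose that $k\geq6$ and that there are $\sigma_6(n)$ blocks of size $6$. Then the points $A^*$ are distinct within every free $4$-set. Adjoin a new element $0$ to the point set and define a commutative operation by $a+0=a$, $a+a=0$, and $a+b=\{a,b\}^*$ for distinct points $a,b$.

Let $\{a,b,c\}$ be a free $3$-set, and put $g=\{a,b,c\}^*$ and $x=a+b$. The block $\{a,b,c,g\}$ contains no triple, so $x$ does not belong to it. Consider the $4$-set $X=\{a,x,c,g\}$. Since $\{a,x\}^*=b=\{a,c,g\}^*$, the set $X$ is not free. It is not a block, because $\{a,c,g\}^*\neq x$. Hence it contains a triple. This triple is not $\{a,c,g\}$, and it cannot contain both $a$ and $x$ because $b\notin X$. So it is $\{x,c,g\}$, which means that $g=(a+b)+c$. By symmetry we also have $g=a+(b+c)$.

Three elements which do not form a free $3$-set lie in the union of $\{0\}$ and a triple, and this union is a Klein four-group. Thus the operation is associative, and we have a group of order $n+1$ and exponent $2$.
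\end{proof}

Conversely, it is classical that for $n=2^m-1$ the minimal linearly dependent subsets of $\F_2^m\setminus\{0\}$ of size at most $k$ form an arrangement of height $k$, see \cite{Bu,HS}. Its free sets are the independent sets, and counting them gives $\sigma_j(n)$ blocks of size $j$. We summarize as follows.

\begin{cor}
Let $n$ be sufficiently large. A Steiner arrangement of order $n$ and height $k$ with the block numbers $(\ref{numbers})$ exists if and only if:
\begin{itemize}
\item $n\equiv1$ or $3\pmod6$, when $k=3$ or $4$ {\rm\cite{Ki,H60}};
\item $n\equiv1$ or $3\pmod6$ and $n\not\equiv4\pmod5$, when $k=5$;
\item $n+1$ is a power of $2$, when $k\geq6$.
\end{itemize}
The assumption that $n$ is large is used only for $k=5$.
\end{cor}

\section*{Conclusion}

With the block numbers that Steiner stated, his question on the possible orders is now answered at every stage, apart from finitely many orders for the quintuples. We do not decide those orders, and the bound inherited from \cite{K2} is far too large for a computer search. We also leave open whether an arrangement of height $6$ can have more than $\sigma_6(n)$ sextuples. By Theorem \ref{sextuples}, this is the only way in which other orders could occur at that height. Finally, our codes are perfect only up to a fixed weight, so they do not decide whether a non-trivial perfect code exists over an alphabet whose size is not a prime power.

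\end{document}
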